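\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

\title[Vlasov and power-law fluid dynamics for every $p>1$]{Coupled Vlasov and power-law fluid dynamics: global weak solutions for every $p>1$}
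\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q70, 76A05}
\keywords{Kinetic-fluid model, shear-thinning flow, global weak solutions, compensated integrability, convex integration.}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We construct global weak solutions to the Vlasov equation coupled by friction to an incompressible power-law fluid on $\T^3$, for every exponent $p>1$ and all finite-energy data with a bounded particle distribution. The range known before was $p>\frac85$. For $p>\frac65$ the solutions satisfy the energy inequality, and the particle distribution need not be bounded. For $1<p\le\frac65$, the critical exponent included, the energy inequality holds up to any prescribed positive nondecreasing function of time. In this range the proof combines a space-time $L^2$ bound on the particle density with a convex integration scheme based on randomly placed Hill vortices.
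\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many suspensions consist of a dilute phase of particles carried by a liquid whose viscosity decreases with the shear rate. A standard description uses a distribution function $f(t,x,v)\ge0$ for the particles, and a velocity $u(t,x)$ and a pressure $\pi(t,x)$ for the liquid. On $\T^3=\R^3/\mathbb Z^3$ the model is
\begin{equation}\label{main}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot((u-v)f)=0,\\
&\pa_tu+\dv(u\otimes u)+\nabla\pi-\dv\tau(Du)=\int_{\R^3}(v-u)f\,dv,\qquad \dv u=0,
\end{aligned}
\end{equation}
with initial data $(f_0,u_0)$. Here $Du$ is the symmetric gradient and
\[
\tau(Du)=\mu|Du|^{p-2}Du,\qquad \mu>0,\quad p>1.
\]

For a Newtonian fluid, weak solutions were constructed in \cite{Ham98,BDGM09,Yu13}. Strong solutions of non-Newtonian kinetic-fluid models are studied in \cite{MPP18,KKK}. More recent work treats exponents that are discontinuous in time \cite{Woz} and a Smoluchowski description of the particles \cite{KW}. The result closest to ours is that of Choi, Jung and Wr\'oblewska-Kami\'nska \cite[Theorem 1.1]{CJW}. They obtain global weak solutions of \eqref{main} for $p>\frac85$ and finite-energy data with $f_0\in L^\infty$, using the $L^\infty$-truncation of \cite{FMS00}. To our knowledge, this is the largest range known for the coupled system.

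For the fluid alone, Lipschitz truncation gives weak solutions when $p>\frac65$ \cite{DRW10,BDS13}. For $p\le\frac65$ the space $W^{1,p}$ is no longer compactly embedded in $L^2$, and the energy does not prevent concentrations in $u\otimes u$. Burczak, Modena and Sz\'ekelyhidi \cite{BMS21} showed that convex integration applies when $p<\frac65$. Among other results, they obtain solutions for arbitrary data, without an energy inequality.

The aim of this paper is to prove existence for \eqref{main} in the whole range $p>1$. The main work is for $p\le\frac65$, where the particles cause two difficulties. First, a perturbation $w$ that cancels an error stress $R$ produces the drag dissipation $\iint\rho_f|w|^2$, where $\rho_f$ is the particle density. Errors must therefore be small with the unbounded weight $\rho_f$, and the usual bound $\rho_f\in L^\infty_tL^{5/3}_x$ is too weak to control the error in the drag force in this norm. Second, $w$ is highly concentrated and $\rho_f$ depends on $w$. One has to rule out that the particles gather where $w$ is large.

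\subsection{Definition of weak solutions and main result}

Let $\cH$ be the space of divergence-free fields in $L^2(\T^3)$, constants included. We write
\[
\rho_f=\int f\,dv,\quad m_f=\int vf\,dv,\quad F=\int(v-u)f\,dv,\quad K=\frac12\iint|v|^2f,\quad \cD_0=\iint|u-v|^2f .
\]
The energy and the dissipation are
\[
E=K+\tfrac12\|u\|_2^2,\qquad \cD=\mu\|Du\|_p^p+\cD_0 .
\]
The initial energy is denoted by $E_0$, and the mass of $f_0$ by $M$.

\begin{definition}[Weak solution]\label{def}
A pair $(f,u)$ is a global weak solution of \eqref{main} if, for every $T>0$:
\begin{enumerate}
\item $0\le f\in C_w([0,T];L^1)$, $u\in C_w([0,T];\cH)\cap L^p(0,T;W^{1,p})$, and $(f,u)(0)=(f_0,u_0)$;
\item $E$ is bounded and $\cD$ is integrable on $[0,T]$;
\item the kinetic equation holds in the sense of distributions;
\item for all divergence-free $\psi\in C_c^\infty([0,T)\times\T^3)$,
\[
\int_0^T\!\!\int\big(-u\cdot\pa_t\psi-u\otimes u:\nabla\psi+\tau(Du):D\psi-F\cdot\psi\big)\,dxdt=\int u_0\cdot\psi(0)\,dx .
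\]
\end{enumerate}
\end{definition}

\begin{theorem}[Global existence]\label{thm}
Let $p>1$, $u_0\in\cH$, $f_0\ge0$ and $(1+|v|^2)f_0\in L^1(\T^3\times\R^3)$.
\begin{enumerate}
\item[(a)] If $p>\frac65$, there is a global weak solution such that
\begin{equation}\label{ei}
E(t)+\int_0^t\cD\,ds\le E_0\qquad\text{for all }t>0.
\end{equation}
\item[(b)] Let $1<p\le\frac65$ and $f_0\in L^\infty$. For every nondecreasing $\beta:(0,\infty)\to(0,\infty)$ there is a global weak solution with $u\in C([0,\infty);\cH)$ such that
\begin{equation}\label{eib}
E(t)+\int_0^t\cD\,ds\le E_0+\beta(t)\qquad\text{for all }t>0.
\end{equation}
\end{enumerate}
In both cases $\|f(t)\|_\infty\le e^{3t}\|f_0\|_\infty$ whenever $f_0$ is bounded.
\end{theorem}

Part (a) combines the truncation of \cite{BDS13} with a compactness lemma for the drag force that needs only equi-integrability of $f$.

For part (b), we use Serre's compensated integrability \cite{Ser18,Ser19} to bound $\rho_f$ in $L^2_{t,x}$. A small dissipation at the Onsager regularity $B^{1/3}_{3,3}$ then yields an approximate solution whose error is small both in $L^\infty_tL^1_x$ and with the weight $\rho_f$. We remove this error by an iteration in which one travelling vortex is present at a time. That mechanism, with its smoothed source and temporal corrector, is due to Bru\`e, Colombo and Kumar \cite{BCK}. Nguyen and Wang \cite{NW} carried it out for the Navier--Stokes equations with Hill's vortex, whose scaling preserves both $\|w\|_2$ and $\|\nabla w\|_{6/5}$. To handle the particles, we replace their long orbits by short independent random flights. A flight ends before most particles can react to it, so the drag can be estimated in expectation.

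\begin{remark}
In part (b) we do not reach \eqref{ei} itself, and we do not remove the boundedness of $f_0$. The solution depends on $\beta$, which may be $\e e^{-1/t}$, for example. If $f_0\ne0$, then for any given $\theta<1$ one can arrange
\[
E(t)+\theta\int_0^t\cD\,ds\le E_0\qquad\text{for all }t>0.
\]
Indeed, \eqref{interp} below with $b=u(t,x)$ gives $\cD_0(t)\ge c_0e^{-2t}$, where $c_0=c\|f_0\|_\infty^{-2/3}M^{5/3}$. It suffices to take $\beta(t)=(1-\theta)c_0\int_0^te^{-2s}ds$.
\end{remark}

\begin{remark}
For $p>\frac85$ and bounded $f_0$, our solutions belong to the class considered in \cite{CJW}. The energy inequality is displayed there with $\sup_tE(t)$ on the left. We understand it in the pointwise form \eqref{ei}, since $\sup_tE(t)\ge E_0$ always holds.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec2} collects the estimates for the kinetic equation. Parts (a) and (b) of Theorem \ref{thm} are proved in Sections \ref{sec3} and \ref{sec4}, respectively.

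\section{Estimates for the kinetic equation}\label{sec2}

\subsection{Notation}
For $x\in\T^3$, $|x|$ is the distance to the origin. We fix an even smooth probability density $\eta$ supported in the unit ball, and set $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$ and $J_\ell g=\eta_\ell*g$. The Leray projection $\PP$ onto $\cH$ preserves constants. As in \cite{DS13}, we use a symmetric inverse of the divergence:
\[
\cR g=2D\Delta^{-1}g-\nabla^2\Delta^{-2}\dv g,\qquad \dv\cR g=g-\int g\,dx .
\]
Its kernel is $O(|x|^{-2})$, with gradient $O(|x|^{-3})$. It is bounded on $L^1$, and from $L^q$ to $W^{1,q}$ for $1<q<\infty$. In particular it maps $L^{6/5}$ to $L^2$ and $L^{5/4}$ to $H^{1/10}$, and
\begin{equation}\label{Rmol}
\|\cR(J_\ell-1)g\|_1\le C\ell^{4/5}\|g\|_1,\qquad \|\cR(J_\ell-1)g\|_2\le C\ell^{1/10}\|g\|_{5/4}.
\end{equation}

We say that $f$ is \emph{driven by} $u$ on a compact interval $I$ if $0\le f\in C_w(I;L^1)$, $K$ is bounded, $\cD_0$ is integrable, and the kinetic equation holds in distributions. A cutoff in $v$ then gives
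\begin{equation}\label{mom}
\pa_t\rho_f+\dv m_f=0,\qquad \pa_tm_f+\dv\int v\otimes v\,f\,dv=-F .
\end{equation}

If $u\in C([0,T];C^1)$, then $f$ is the image of $f_0$ under the flow of
\begin{equation}\label{char}
\dot X=V,\qquad \dot V=u(t,X)-V,
\end{equation}
and $\int F\cdot\psi=\iint(V-u(X))\cdot\psi(X)f_0$. Since $(1+|v|)f_0\in L^1$, Gronwall's lemma shows that
\begin{equation}\label{lip}
u\mapsto F\ \text{ is Lipschitz on bounded sets from }C([0,T];C^1)\text{ to }C([0,T];(C^1)^*).
\end{equation}

\subsection{Compactness, integrability and stability}

\begin{lemma}\label{comp}
Let $f_n$ be driven by $u_n$ on $[0,T]$, with $f_n(0)=f_0$ and with $\sup K_n+\int_0^T\cD_{0,n}$ bounded. Assume that $\{f_n(t)\}_{n,t}$ is equi-integrable and that $u_n\to u$ a.e. Then a subsequence converges in $C_w([0,T];L^1)$ to some $f$ driven by $u$. For every $t$,
\[
K(t)\le\liminf K_n(t),\qquad \int_0^t\cD_0\le\liminf\int_0^t\cD_{0,n}.
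\]
Moreover, $\int F_n\cdot\psi\,dx\to\int F\cdot\psi\,dx$ in $L^1(0,T)$ for every bounded $\psi=\psi(x)$.
\end{lemma}

\begin{proof}
The family $\{f_n(t)\}$ is tight, and $|\frac d{dt}\iint f_n\varphi|\le C_\varphi(1+\cD_{0,n}^{1/2})$ for test functions $\varphi(x,v)$. The Dunford--Pettis and Arzel\`a--Ascoli theorems give the limit $f$ and the inequality for $K$.

Let $\Phi$ be bounded and continuous. By Egorov's theorem, $(\Phi(u_n-v)-\Phi(u-v))f_n\to0$ in $L^1_{t,x,v}$. Hence, for bounded $\varphi(x,v)$,
\[
\iint\Phi(u_n-v)\varphi f_n\to\iint\Phi(u-v)\varphi f\quad\text{in }L^1(0,T).
\]
The choice $\Phi(y)=\min\{|y|^2,L\}$, with $L\to\infty$, gives the inequality for $\cD_0$. The convergence extends to $\Phi(y)=y$, because truncation at height $L$ produces an error at most $C/L$. This identifies the limits in the kinetic equation and in $F_n$.
\end{proof}

The next lemma uses the following theorem of Serre \cite{Ser18,Ser19}. If $\mathsf T$ is a compactly supported, integrable, symmetric positive semidefinite tensor on $\R^4$ whose row-wise divergence is a finite measure, then
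\begin{equation}\label{serre}
\int_{\R^4}(\det\mathsf T)^{1/3}\le C\|\operatorname{Div}\mathsf T\|_{\mathcal M}^{4/3}.
\end{equation}
Its use for kinetic equations also goes back to these papers. See \cite{Wang} for a related density estimate for the Vlasov--Poisson system.

\begin{lemma}\label{dens}
Let $f$ be driven by $u$ on an interval $I$ of length at most $1$. Suppose that the mass, $\|f\|_\infty$, $\sup_IK$ and $\int_I\cD_0$ are at most $L$. Then $\rho_f$, $m_f$ and $F$ are bounded by $C(L)$ in the spaces
\[
\rho_f\in L^\infty_tL^{5/3}_x\cap L^2_{t,x}\cap L^3_tL^{15/8}_x,\qquad m_f\in L^\infty_tL^{5/4}_x,\qquad F\in L^2_tL^{5/4}_x\cap L^{3/2}_tL^{30/23}_x .
\]
\end{lemma}

\begin{proof}
Splitting the velocity integral at a suitable radius gives, for any $b\in\R^3$,
\begin{equation}\label{interp}
\rho_f\le C\|f\|_\infty^{2/5}\Big(\int|v-b|^2f\,dv\Big)^{3/5},\qquad |m_f|\le C\|f\|_\infty^{1/5}\Big(\int|v|^2f\,dv\Big)^{4/5}.
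\end{equation}
This proves the bounds that are uniform in time.

Let $\mathsf T=\int(1,v)\otimes(1,v)f\,dv$. Where $\rho_f>0$ we have $\det\mathsf T=\rho_f^4\det\Sigma$, with $\Sigma$ the covariance matrix of the probability density $f/\rho_f$. By Chebyshev's inequality, half of this probability lies in an ellipsoid of volume $C(\det\Sigma)^{1/2}$. Thus $\det\Sigma\ge c(\rho_f/L)^2$ and $(\det\mathsf T)^{1/3}\ge cL^{-2/3}\rho_f^2$.

Extend $\mathsf T$ periodically and multiply it by $1_I(t)\varphi(x)$, where $0\le\varphi\in C_c^\infty(\R^3)$ equals $1$ on the unit cube. By \eqref{mom}, the divergence of the product has mass at most $C(L)$. Hence \eqref{serre} bounds $\rho_f$ in $L^2_{t,x}$. The remaining bounds follow by interpolation and from $|F|\le\rho_f^{1/2}(\int|u-v|^2f\,dv)^{1/2}$.
\end{proof}

\begin{lemma}\label{DL}
Let $u\in L^\infty(a,1;H^1)$, and let $f(a)\ge0$ be bounded with finite mass and kinetic energy. The kinetic equation has a unique bounded solution $f$ on $[a,1]$. It is the image of $f(a)$ under an almost everywhere defined flow of \eqref{char}. It belongs to $C([a,1];L^1)$, is driven by $u$, and satisfies $\|f(t)\|_q=e^{3(1-1/q)(t-a)}\|f(a)\|_q$ for $1\le q\le\infty$, as well as
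\begin{equation}\label{kin}
K'=-\cD_0-\int F\cdot u\,dx\le\frac14\int\rho_f|u|^2dx .
\end{equation}
If $u_n\in L^\infty(a,1;H^1)$ and $u_n\to u$ in $L^1_{t,x}$, the corresponding solutions converge to $f$ in $C([a,1];L^1)$.
\end{lemma}

\begin{proof}
The field $(v,u-v)$ has local Sobolev regularity and divergence $-3$. Also $|u|/(1+|v|)\in L^\infty_t(L^1+L^\infty)$, because $u\in L^\infty_tL^3_x$. Under these conditions the DiPerna--Lions theory \cite{DL89} gives existence, uniqueness, the flow, the continuity in time and the identities for the norms.

By uniqueness, $f_n\to f$ in $C_w([a,1];L^2)$. The $L^2$ norms agree, so the convergence holds in $C([a,1];L^2)$. The masses agree, so it holds in $C([a,1];L^1)$.

For the mollified fields $J_\ell u$, \eqref{kin} is classical and gives $K'\le C\|\rho_f\|_{5/3}\|u\|_5^2\le CK^{3/5}$. Letting $\ell\to0$, we find that $K$, and hence $\int\rho_f|u|^2$, is bounded. Then \eqref{kin} follows by integrating along \eqref{char}.
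\end{proof}

\section{Global existence for $p>\frac65$}\label{sec3}

\subsection{Approximate system}
Write $J=J_{1/n}$. Let $f_n$ be driven by $Ju_n$, with drag force $F_n$, and let
\[
\pa_tu_n-\PP\dv\tau(Du_n)=\PP J\big[F_n-\dv(Ju_n\otimes Ju_n)\big],\qquad (f_n,u_n)(0)=(f_0,u_0).
\]
The operator $-\PP\dv\tau(D\,\cdot)$ is the subdifferential of a convex functional on $\cH$. The solution map from the right-hand side to $u_n$ is therefore $1$-Lipschitz from $L^1_t\cH$ to $C_t\cH$ \cite{Bre73}. By \eqref{lip}, the contraction principle gives a solution on a time interval that depends only on $n$, $M$ and $E_0$. Testing with $u_n$ and using \eqref{kin}, we obtain
\[
K_n(t)+\tfrac12\|u_n(t)\|_2^2+\int_0^t\big(\mu\|Du_n\|_p^p+\cD_{0,n}\big)ds=E_0 .
\]
Hence the solution is global. The flow of \eqref{char} has Jacobian $e^{-3t}$, so $\{f_n(t)\}_{n,\,t\le T}$ is equi-integrable and $\|f_n(t)\|_\infty=e^{3t}\|f_0\|_\infty$.

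\subsection{Proof of Theorem \ref{thm}(a)}
We use the following consequence of the solenoidal Lipschitz truncation.

\begin{lemma}[{\cite[Section 2]{BDS13}}]\label{BDS}
Let $p>\frac65$, $1<\sigma<\min\{p,p'\}$, and let $Q\subset\R\times\R^3$ be a cylinder. Let $w_n$ be divergence-free and bounded in $L^\infty_tL^\sigma_x$, with $w_n\rightharpoonup0$ in $L^p_tW^{1,p}_x$ and $w_n\to0$ in $L^\sigma(Q)$. Suppose that $\pa_tw_n=\dv(G_n+G_n')$ against divergence-free test functions, where $G_n\rightharpoonup0$ in $L^{p'}(Q)$ and $G_n'\to0$ in $L^\sigma(Q)$. Let $\zeta\in C_c^\infty(\frac16Q)$ with $1_{\frac18Q}\le\zeta\le1$. Then, for large $k$, there are sets $O_{n,k}$ such that for every $\Xi\in L^{p'}(Q)$,
\[
\limsup_n|O_{n,k}|\le C2^{-k},\qquad \limsup_n\Big|\int_{Q\setminus O_{n,k}}\zeta\,(G_n+\Xi):\nabla w_n\Big|\le C_\Xi2^{-k/p}.
\]
\end{lemma}

Fix $T$. By Korn's inequality and interpolation, $u_n$ is bounded in $L^p_tW^{1,p}_x\cap L^{5p/3}_{t,x}$. Its time derivative is bounded in $L^{\min\{2,p'\}}_tH^{-3}_x$. Along a subsequence, $u_n\to u$ in $C_w([0,T];\cH)$, both $u_n$ and $Ju_n$ converge to $u$ a.e.\ and in $L^q_{t,x}$ for $q<5p/3$, and $\tau(Du_n)\rightharpoonup\bar\tau$ in $L^{p'}$. Lemma \ref{comp} provides $f$. Since $5p/3>2$, the pair $(f,u)$ solves \eqref{main} with $\bar\tau$ in place of $\tau(Du)$. Lower semicontinuity gives \eqref{ei} and the $L^\infty$ bound.

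To identify $\bar\tau$, take $1<\sigma<\min\{p,p',\frac32,\frac{5p}6\}$. The sequence $JF_n-F$ is bounded in $L^2_tL^1_x$, and each of its spatial Fourier coefficients tends to zero in $L^\sigma(0,T)$. The kernel of $\cR$ is a limit in $L^\sigma$ of trigonometric polynomials. Therefore
\[
G_n':=u\otimes u-J(Ju_n\otimes Ju_n)+\cR(JF_n-F)\to0\quad\text{in }L^\sigma_{t,x}.
\]
The spatial mean of $JF_n-F$ is locally a gradient. So Lemma \ref{BDS} applies on small cylinders, with $w_n=u_n-u$, $G_n=\tau(Du_n)-\bar\tau$ and $\Xi=\bar\tau-\tau(Du)$. It shows that the nonnegative function $(\tau(Du_n)-\tau(Du)):(Du_n-Du)$ tends to zero in measure. By strict monotonicity $Du_n\to Du$ in measure, and hence $\bar\tau=\tau(Du)$. A diagonal argument in $T$ completes the proof. \qed

\section{Global existence for $1<p\le\frac65$}\label{sec4}

In this section $1<p\le\frac65$ and $f_0\in L^\infty$. We first work on $[0,1]$. Constants denoted by $C$ or $c$ depend only on $p,\mu,M,E_0$ and $\|f_0\|_\infty$.

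\begin{definition}\label{app}
A triple $(f,u,R)$ is an \emph{approximate solution} if:
\begin{enumerate}
\item[(i)] conditions (1)--(3) of Definition \ref{def} hold with $T=1$, and $\|f(t)\|_\infty\le e^{3t}\|f_0\|_\infty$;
\item[(ii)] $R\in L^\infty(0,1;L^1)$ is symmetric and, against divergence-free test functions,
\begin{equation}\label{rey}
\pa_tu+\dv(u\otimes u)-\dv\tau(Du)=F+\dv R;
\end{equation}
\item[(iii)] for every $a>0$ we have $u\in C([a,1];W^{1,p})\cap L^\infty(a,1;H^1)$, and $R(t)$ lies in a fixed compact subset of $L^2(\T^3)$ for a.e.\ $t\in[a,1]$.
\end{enumerate}
\end{definition}

Condition (iii) implies $u\in C([a,1];L^q)$ for $q<6$. We set
\[
\Theta(t)=E(t)+\int_0^t\cD\,ds,\qquad \|R\|_{f,I}=\|R\|_{L^\infty(I;L^1)}+\int_I\!\int\rho_f|R|\,dxdt,
\]
and $t_k=2^{-k}$, $I_k=[t_{k+1},t_k]$ for $k\ge0$.

\subsection{Existence of an approximate solution}

Let $u_N=\Delta_Nu$, $N=1,2,4,\dots$, be the Littlewood--Paley blocks of $u-\int u$. Put $\Lambda=(-\Delta)^{1/2}$ and
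\[
B(u)=\sum_NN\|u_N\|_3^3,\qquad \cA u=\sum_NN\Delta_N(|u_N|u_N),\qquad \omega_q(u,\sigma)=\sup_{|y|\le\sigma}\|u(\cdot+y)-u\|_q .
\]
Thus $\cA$ is the derivative of $\frac13B$. Bernstein's inequality gives $B(u)\le C\|u\|_{H^1}^3$ and $\|u_N\|_{30/7}\le CN^{-1/30}B(u)^{1/3}$. Together with the description of $B^{1/3}_{3,3}$ by differences, this yields
\begin{equation}\label{besov}
\omega_{30/7}(u,\sigma)\le C\sigma^{1/30}B(u)^{1/3},\qquad \int_0^1\omega_3(u,\sigma)^3\frac{d\sigma}{\sigma^2}\le CB(u).
\end{equation}
The kernels of $N\cR\Delta_N$ are bounded in $L^1$, so $\|\cR\cA u\|_q\le C\sum_N\|u_N\|_{2q}^2$. Hence
\begin{equation}\label{RA}
\|\cR\cA u\|_1\le C\|u\|_2^2,\qquad \|\cR\cA u\|_{15/7}\le CB(u)^{2/3}.
\end{equation}
The same estimate for differences shows that $\cR\cA:H^{3/4}\to L^2$ is continuous.

\begin{proposition}\label{start}
Let $\delta_k>0$ and $\sum_k\delta_k\le\frac12$. There is an approximate solution such that, for every $k$,
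\[
\|R\|_{f,I_k}\le\delta_k,\qquad \Theta\le E_0+\sum_{j\ge k}\delta_j\quad\text{on }I_k .
\]
\end{proposition}

\begin{proof}
We will choose sequences $(\e_k)$, $(s_k)$, $(\ell_k)$ in $(0,\frac12)$, in this order. The function $\ell(t)=\inf_k(\ell_k+\operatorname{dist}(t,I_k))$ is positive and $1$-Lipschitz on $(0,1]$, and $\ell\le\ell_k$ on $I_k$. We let $f$ be driven by $u$, and on $I_k$ we impose
\begin{equation}\label{reg}
\pa_tu+\PP\big[-\dv\tau(Du)+\e_k\cA u+\e_k\Lambda u\big]=\PP g,\qquad g=J_{\ell(t)}F-J_{s_k}\dv(J_{s_k}u\otimes J_{s_k}u).
\end{equation}
The bracket is the derivative of
\[
\Psi_k(u)=\frac\mu p\|Du\|_p^p+\frac{\e_k}3B(u)+\frac{\e_k}2\|\Lambda^{1/2}u\|_2^2 .
\]
Each of the three terms is convex and translation invariant. If $\Psi$ is one of them and $\mathcal J$ is convolution with a probability measure, Jensen's inequality gives
\begin{equation}\label{jensen}
\langle\Psi'(u),u-\mathcal Ju\rangle\ge\Psi(u)-\Psi(\mathcal Ju)\ge0 .
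\end{equation}

We project \eqref{reg} and $u_0$ onto the divergence-free trigonometric polynomials of degree at most $n$. By \eqref{lip}, the projected system has a local solution, which continues as long as its energy is bounded. Steps 1--3 concern this solution and are uniform in $n$.

\step{Step 1: Energy}
Write $\e(t)=\e_k$ on $I_k$. Testing with $u$ and using \eqref{kin}, we get
\[
\Theta(t)+\int_0^t\e B(u)\,ds\le E_0+\int_0^t\!\!\int F\cdot(J_\ell-1)u\,dxds .
\]
As long as the left side stays below $E_0+1$, Lemma \ref{dens} bounds $F$ in $L^{3/2}_tL^{30/23}_x$. By \eqref{besov}, the contribution of $I_k$ to the last integral is then at most $C\ell_k^{1/30}\e_k^{-1/3}$. We require this to be at most $\delta_k$. By continuity the solution exists on $[0,1]$ and obeys the asserted bound on $\Theta$. The bounds of Lemma \ref{dens} hold with a constant $C$, and $\int_{I_k}B(u)\le C/\e_k$.

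\step{Step 2: A modulus of continuity in $L^2$}
For $0<\sigma<1$, let $Q_\sigma=\|u\|_2^2-\|J_\sigma u\|_2^2$, and test with $u-J_\sigma^2u$. The terms coming from $\Psi_k$ are nonnegative by \eqref{jensen}. With $U=J_{s_k}u$, the convective term equals, up to sign,
\[
\int\big(J_\sigma(U\otimes U)-J_\sigma U\otimes J_\sigma U\big):\nabla J_\sigma U\,dx .
\]
As in \cite{CET94}, the two factors are bounded by $C\omega_3(u,\sigma)^2$ in $L^{3/2}$ and by $C\sigma^{-1}\omega_3(u,\sigma)$ in $L^3$. Hence
\[
Q_\sigma'\le C\sigma^{-1}\omega_3(u,\sigma)^3+C\sigma^{1/30}\|F\|_{30/23}B(u)^{1/3}.
\]
Also $Q_\sigma\le C\sigma^{1/30}B(u)^{1/3}$. We integrate from a time in $I_{k+1}$ and average over that time. By \eqref{besov}, this gives $\int_0^1\sup_{I_k}Q_\sigma\,\frac{d\sigma}\sigma\le C_k$. Here $C_k$ depends on $k,\e_k,\e_{k+1}$, but not on $(s_j)$ or $(\ell_j)$. By Plancherel's theorem, $\omega_2(u,s)^2\le CQ_\sigma$ for $s\le\sigma$. Therefore
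\begin{equation}\label{modulus}
\sup_{I_k}\omega_2(u,s)^2\le C_k/|\log s|\qquad(0<s<1).
\end{equation}

\step{Step 3: An $H^1$ bound}
Let $y=\|\nabla u\|_2$, and let $C_k'$ denote constants that may also depend on $s_k,s_{k+1}$. We have
\[
\|F\|_1\le\|m_f\|_1+\|\rho_f\|_{5/3}\|u\|_{5/2}\le C(1+y)^{3/10}.
\]
We test with $-\Delta u$. The terms with $\tau$ and $\cA$ are nonnegative, by \eqref{jensen} for $\mathcal J=e^{\theta\Delta}$ and $\theta\downarrow0$. Since $y^3\le\|u\|_2\|\Lambda^{3/2}u\|_2^2$, we find on $I_{k+1}\cup I_k$ that
\[
y'+c\,\e(t)y^2\le\|\nabla g\|_2\le C_k'\,\ell(t)^{-5/2}(1+y)^{3/10}.
\]
For $L\ge1$, the function $Y=L(\ell(t)^{-2}+(t-t_{k+2})^{-1})$ satisfies $Y\ge L$, $|Y'|\le2Y^2/L$ and $\ell^{-5/2}\le Y^{5/4}$. As $\frac54+\frac3{10}<2$, it is a strict supersolution for a large $L$ independent of $(\ell_j)$. It blows up at $t_{k+2}$, so $y\le Y$. Thus
\begin{equation}\label{H1}
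\|\nabla u\|_2\le C_k'\,\ell(t)^{-2},\qquad \|F\|_1\le C_k'\,\ell(t)^{-3/5}\qquad\text{on }I_k .
\end{equation}

\step{Step 4: The limit $n\to\infty$}
We now display the index $n$. By \eqref{RA}, $\pa_tu^n$ is bounded in $L^2(0,1;H^{-3})$. Along a subsequence, $u^n\to u$ in $C_w([0,1];\cH)$, in each $C(I_k;\cH)$, and a.e. Lemma \ref{comp} provides $f$. The sequence $g^n$ is bounded in $L^\infty(I_k;L^2)$ and converges weakly to $g$. Testing with $\pa_tu^n$ and using \eqref{H1} at time $t_{k+1}$, we bound $\pa_tu^n$ in $L^2(I_k;L^2)$.

For a divergence-free trigonometric polynomial $\psi$ and large $n$, convexity gives
\[
\langle g^n-\pa_tu^n,\psi-u^n\rangle\le\Psi_k(\psi)-\Psi_k(u^n).
\]
We integrate over subintervals of $I_k$ and pass to the limit. By density, $\PP g-\pa_tu\in\pa\Psi_k(u)$ a.e., which gives \eqref{reg}. Since $\pa_tu$ and this subgradient lie in $L^2(I_k;\cH)$, the chain rule \cite[Lemme 3.3]{Bre73} shows that $\Psi_k(u(t))$ is continuous on $I_k$. Its three terms are lower semicontinuous in $t$, so each is continuous. Uniform convexity of $L^p$ and Korn's inequality give $u\in C(I_k;W^{1,p})$. The bounds of Steps 1--3 pass to the limit.

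\step{Step 5: The error}
Equation \eqref{rey} holds on $I_k$ with
\[
R=-\e_k\cR(\cA u+\Lambda u)+\big[u\otimes u-J_{s_k}(J_{s_k}u\otimes J_{s_k}u)\big]+\cR(J_{\ell(t)}-1)F .
\]
On $I_k$, the field $u$ is bounded in $H^1$ and $F=m_f-\rho_fu$ is bounded in $L^{5/4}$. So $R(t)$ stays in a compact subset of $L^2$.

By \eqref{RA}, \eqref{modulus}, \eqref{Rmol} and \eqref{H1}, the three terms of $R$ are bounded in $L^\infty(I_k;L^1)$ by
\[
C\e_k,\qquad C_k|\log s_k|^{-1/2},\qquad C_k'\ell_k^{1/5}.
\]
For the weighted norm we pair $\rho_f\in L^3_tL^{15/8}_x$ with the quadratic terms in $L^{3/2}_tL^{15/7}_x$, and $\rho_f\in L^2_{t,x}$ with the others. By \eqref{RA}, \eqref{besov} and \eqref{Rmol}, the three contributions are at most
\[
C\e_k^{1/3},\qquad C_ks_k^{1/30},\qquad C\ell_k^{1/10}.
\]
Choosing first all $\e_k$, then all $s_k$, and finally all $\ell_k$ small enough gives $\|R\|_{f,I_k}\le\delta_k$.
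\end{proof}

\subsection{Hill's vortex on the torus}

Let $\chi(x)=\frac{15}4(1-|x|^2)_+$, so that $\int\chi=2\pi$. For $0<r<\frac14$ we regard $\chi_r=r^{-3}\chi(\cdot/r)$ as a function on $\T^3$. For $b\in\R^3$ we set
\[
W_r[b]=r^3\,\PP(\chi_rb).
\]
This is a periodic version of the vortex of \cite{Hill}, and it is linear in its velocity $b$.

\begin{lemma}\label{hill}
The field $W=W_r[b]$ is Lipschitz, and $|W|+(r+|x|)|\nabla W|\le C|b|r^3(r+|x|)^{-3}$. Moreover
\[
\dv(W\otimes W)-(b\cdot\nabla)W=\nabla q+g_r[b],\qquad \|g_r[b]\|_2\le Cr^{7/2}|b|^2,
\]
for a periodic function $q$.
\end{lemma}

\begin{proof}
On $\R^3$, let $\varphi=(b\cdot x)(\frac34|x|^2-\frac54)$ for $|x|\le1$ and $\varphi=-\frac12(b\cdot x)|x|^{-3}$ for $|x|\ge1$. Then
\[
H:=\chi b+\nabla\varphi=
\begin{cases}
(\frac52-3|x|^2)b+\frac32(b\cdot x)x,&|x|\le1,\\
-\frac12|x|^{-3}b+\frac32|x|^{-5}(b\cdot x)x,&|x|\ge1,
\end{cases}
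\]
is Lipschitz and divergence-free. It is therefore the whole-space Leray projection of $\chi b$. A direct computation gives $\curl H=\frac{15}2(b\times x)1_{|x|<1}$ and
\[
\curl H\times(H-b)=\nabla\big[\tfrac{45}8|b\times x|^2(1-|x|^2)_+\big].
\]
The periodic and Newtonian Green functions differ by a smooth function on $(-1,1)^3$. Hence $W=H(\cdot/r)+W'$ on $[-\frac12,\frac12]^3$, with $\curl W'=0$ and $\|W'\|_{C^1}\le Cr^3|b|$. This proves the pointwise bounds. Finally,
\[
((W-b)\cdot\nabla)W=\curl W\times(W-b)+\tfrac12\nabla|W-b|^2 .
\]
We may therefore take $g_r[b]=\curl W\times W'$, which is supported in $\{|x|\le r\}$ and bounded by $Cr^2|b|^2$.
\end{proof}

\subsection{Reduction of the error}

\begin{proposition}\label{iter}
There is a constant $C_*$ with the following property. Let $(f,u,R)$ be an approximate solution with $\Theta\le E_0+1$. Let $a,\delta\in(0,1)$ and $\|R\|_{f,[a,1]}\le\delta$. For every $\delta'>0$ there is an approximate solution $(\hat f,\hat u,\hat R)$, equal to $(f,u,R)$ on $[0,a]$, such that $\|\hat R\|_{\hat f,[a,1]}\le\delta'$ and
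\[
\|\hat u-u\|_2+\|\nabla(\hat u-u)\|_p\le C_*\sqrt\delta,\qquad \hat\Theta\le\Theta+C_*\sqrt\delta\qquad\text{on }[a,1].
\]
\end{proposition}

\begin{proof}
We work on $[a,1]$ and choose small parameters $\kappa$, $\lambda$, $r$, in this order. Constants $C'$ may depend on $(f,u,R)$, $a$ and $\delta$. Constants $C_\kappa$ may also depend on $\kappa$, and $C_\lambda$ also on $\kappa$ and $\lambda$. No constant depends on $r$. Put
\[
\ell=\lambda^6,\qquad h=\lambda r^{3/2},\qquad a_j=a+jh,\qquad S_j=[a_j,a_{j+1}].
\]
We let $r\to0$ through values with $r<\ell$ and $(1-a)/h\in\mathbb N$. We use the kernels
\[
k(x)=r^{3/2}(r+|x|)^{-3},\qquad \phi(x)=k(x)^2+\lambda(r+|x|)^{-5/2}.
\]
They satisfy $\|k\|_1\le Cr^{3/2}|\log r|$, $\int|x|k^2\le Cr$, $\|\phi\|_1\le C$ and $\phi\le2r^{-3}$. A translation by at most $r$ changes each of them by a factor of at most $64$.

\step{Step 1: Random flights}
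Let $\alpha=5\delta$ and $A=(|R|+c_1(t))\,\mathrm{Id}-R$, where $c_1(t)\ge0$ is determined by $\int\tr A\,dx=\alpha$. Then $A$ is positive semidefinite, $A(t)$ stays in a compact subset of $L^2$, and
\begin{equation}\label{trA}
\int_a^1\!\!\int\rho_f\tr A\,dxdt\le(1+M)\alpha .
\end{equation}
Let $A_j$ be the time average of $A$ over $S_j$. Diagonalizing $A_j(y)$ measurably in $y$, we obtain a random pair $(y_j,e_j)\in\T^3\times\mathbb S^2$ such that
\[
\alpha\,\EE[\varphi(y_j)\,e_j\otimes e_j]=\int\varphi A_j\,dy\qquad\text{for all }\varphi\in C(\T^3).
\]
Let $y_j'$ have density $\eta_\kappa$. We take all the pairs $(y_j,e_j)$ and all the $y_j'$ independent. Fix $\gamma$ with $\gamma(0)=0$, $\gamma'\in C_c^\infty(0,1)$ and $2\pi\int_0^1\gamma'^2=1$. On $S_j$ define
\[
\xi(t)=y_j+y_j'+\lambda\sqrt\alpha\,\gamma\Big(\frac{t-a_j}h\Big)e_j,\qquad s(t,x)=2\pi r^3\ddot\xi(t)\,\eta_\ell(x-\xi(t)).
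\]
Then $|\dot\xi|\le C\sqrt\delta\,r^{-3/2}$ and $r^3|\ddot\xi|\le C/\lambda$. An integration by parts in time gives
\[
\EE\int_{S_j}s\,dt=h\dv\tilde A_j,\qquad \tilde A_j:=\frac{2\pi r^3}h\,\EE\int_{S_j}\dot\xi\otimes\dot\xi\,\eta_\ell(\cdot-\xi)\,dt .
\]
Averaging first over $y_j'$, we see that $\|\tilde A_j-J_\kappa A_j\|_\infty\le C_\kappa\lambda$. We set $G=J_\kappa A+\tilde A_j-J_\kappa A_j$ on $S_j$, so that
\begin{equation}\label{centered}
\EE\int_{S_j}(\dv G-s)\,dt=0 .
\end{equation}

We now define, successively on $S_0,S_1,\dots$, a switch $\iota=\iota_j\in\{0,1\}$ and the fields
\[
w=\iota\,W_r[\dot\xi](\cdot-\xi),\qquad z(t)=\PP\int_a^t(\dv G-\iota s)\,dt',\qquad \tilde u=u+w+z .
\]
Let $\tilde f$ be the solution of Lemma \ref{DL} for $\tilde u$, with $\tilde f(a)=f(a)$. A tilde marks the quantities associated with $(\tilde f,\tilde u)$. To define $\iota_j$, consider the free-streaming density
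\[
\rho^j(t,x)=\int\tilde f(a_j,x-(t-a_j)v,v)\,dv,\qquad t\in S_j .
\]
It depends only on the random variables with index less than $j$, and does so measurably by Lemma \ref{DL}. We put $\iota_j=1$ if and only if
\begin{equation}\label{accept}
\Gamma_j:=\sup_{t\in S_j}\int\rho^j(t,x)\,k(x-\xi(t))\,dx\le r^{1/4}.
\end{equation}
The field $w$ vanishes near each $a_j$, and Lemma \ref{hill} gives
\begin{equation}\label{w}
|w|\le C\sqrt\delta\,k(\cdot-\xi),\qquad \|w\|_2+\|\nabla w\|_{6/5}\le C\sqrt\delta,\qquad \|w\|_{6/5}+\|\nabla w\|_1\le Cr^{1/2}.
\end{equation}

\step{Step 2: Few flights are cancelled, and $z$ is small}
Set
\[
\cW=\int_a^1\!\!\int\tilde\rho\,\phi(x-\xi)\,dxdt,\qquad \cW_0=\sum_j\int_{S_j}\!\int\rho^j\phi(x-\xi)\,dxdt .
\]
By \eqref{interp} and $u\in L^\infty_tH^1_x$, we have $\int\tilde\rho|u|^2\le C'\tilde K^{3/5}$. Hence \eqref{kin} and $\tilde\cD_0\le4\tilde K+2\int\tilde\rho|\tilde u|^2$ give, for every outcome,
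\begin{equation}\label{crude}
\sup_t\tilde K+\int_a^1\tilde\cD_0\,dt\le C'\big(1+\|z\|_{L^\infty_{t,x}}^2+\cW\big).
\end{equation}
Both $\dv G$ and $s$ are bounded by $C_\lambda$ in $H^3$, and $\cW\le Cr^{-3}$. Thus $h\iint|v|\tilde f\le C_\lambda$ at all times.

Fix $x,v,y_j,e_j$. The curve $t\mapsto x+(t-a_j)v-\xi(t)+y_j'$, $t\in S_j$, does not depend on $y_j'$. It is covered by $C(1+h|v|)/r$ balls of radius $r$. Averaging over $y_j'$ and integrating against $\tilde f(a_j)$, we get $\EE\Gamma_j\le C_\lambda r^{-1}\|k\|_1$. By Markov's inequality,
\[
\EE(1-\iota_j)\le C_\lambda r^{1/4}|\log r| .
\]
The integrals in \eqref{centered} are independent and centered, with $H^3$ norm at most $C_\lambda h$. Doob's inequality in $H^3$ therefore yields
\begin{equation}\label{z}
\EE\sup_t\|z\|_{H^3}\le C_\lambda\sqrt h+C_\lambda h\sum_j\EE(1-\iota_j)\le C_\lambda r^{1/5}.
\end{equation}

\step{Step 3: Choice of an outcome}
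By \eqref{w} and \eqref{z}, $\tilde u\to u$ in $L^1_{t,x}$ in probability as $r\to0$. By Lemma \ref{DL}, $\tilde f\to f$ in $C([a,1];L^1)$ in probability. Free transport is a strongly continuous group of isometries of $L^1$, and $\{f(t)\}_{t\in[a,1]}$ is compact in $L^1$. By bounded convergence,
\begin{equation}\label{free}
\EE\sup_j\sup_{t\in S_j}\|\rho^j(t)-\rho_f(t)\|_1\to0 .
\end{equation}
For $t\in S_j$, the point $\xi(t)$ is independent of $\rho^j$. Its law has density at most $d_j+C_\kappa\lambda$, where $d_j=\alpha^{-1}J_\kappa\tr A_j$ and $\|d_j\|_{C^1}\le C_\kappa$. Consequently
\[
\EE\,\phi(x-\xi(t))\le Cd_j(x)+C_\kappa(\lambda+r).
\]
Using \eqref{free} and $\rho_f\in C([a,1];L^1)$, we obtain
\[
\limsup_{r\to0}\EE\cW_0\le\frac C\alpha\int_a^1\!\!\int\rho_fJ_\kappa\tr A\,dxdt+C_\kappa\lambda .
\]
Since $\rho_f$ and $A$ lie in $L^2_{t,x}$, \eqref{trA} bounds the right side by $C$ once $\kappa$, and then $\lambda$, is small. By Markov's inequality and \eqref{z}, for every small $r$ there is an outcome with
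\begin{equation}\label{outcome}
\cW_0\le C,\qquad \sup_t\|z\|_{H^3}\le r^{1/6}.
\end{equation}
We fix such an outcome. The rest of the proof is deterministic.

\step{Step 4: The drag force}
On $S_j$, a trajectory of \eqref{char} for the field $\tilde u$ satisfies
\[
|X(t)-X(a_j)-(t-a_j)V(a_j)|^2\le h^3\int_{S_j}|\tilde u(X)-V|^2dt .
\]
Let $M_j$ be the mass of the trajectories for which the left side exceeds $r^2$ somewhere on $S_j$. By Chebyshev's inequality and \eqref{crude},
\[
\sum_jM_j\le h^3r^{-2}\int_a^1\tilde\cD_0\,dt\le C'r^{5/2}(1+\cW).
\]
On all other trajectories, $k$ and $\phi$ are comparable to their values along free flight. Hence
\[
\cW\le64\cW_0+2hr^{-3}\sum_jM_j\le C+C'r(1+\cW),
\]
so $\cW\le C$ for small $r$. In the same way, \eqref{accept} gives $\int\tilde\rho|w|\,dx\le C(r^{1/4}+r^{-3/2}M_j)$ on $S_j$. Thus
\begin{equation}\label{drag}
\int_a^1\!\!\int\tilde\rho|w|^2dxdt\le C\delta,\qquad \sup_t\int\tilde\rho|w|\,dx\to0\quad(r\to0).
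\end{equation}

By \eqref{crude}, the bounds of Lemma \ref{dens} now hold for $(\tilde f,\tilde u)$ with a constant $C'$. Lemma \ref{DL} gives $\tilde f\to f$ in $C_tL^1$. It follows that $\tilde m\to m_f$ in $C_tL^1$ and $\tilde\rho\to\rho_f$ in $C_tL^{6/5}$. Since $u\in L^\infty_tL^6_x$,
\[
\tilde F-F=(\tilde m-m_f)-(\tilde\rho-\rho_f)u-\tilde\rho(w+z)
\]
tends to zero in $L^\infty_tL^1_x$. It is also bounded in $L^2_tL^{5/4}_x$. By interpolation,
\begin{equation}\label{F}
\tilde F\to F\quad\text{in }L^\infty_tL^1_x\cap L^2_tL^{6/5}_x .
\end{equation}

\step{Step 5: The new error}
By Lemma \ref{hill} and the linearity of $W_r$, up to a gradient we have
\[
\pa_t(w+z)+\dv(w\otimes w)=\dv G+\iota r^3\ddot\xi\,(\chi_r-2\pi\eta_\ell)(\cdot-\xi)+\iota g_r[\dot\xi](\cdot-\xi).
\]
Since $\dv(R+A)$ is a gradient, adding \eqref{rey} gives, again up to a gradient,
\begin{equation}\label{tildeeq}
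\pa_t\tilde u+\dv(\tilde u\otimes\tilde u)-\dv\tau(D\tilde u)=\tilde F+\dv\tilde R+P'(t).
\end{equation}
Here $\tilde R=R_1+\dots+R_6$, with
\begin{align*}
R_1&=G-A,& R_2&=\iota r^3\cR\big[\ddot\xi\,(\chi_r-2\pi\eta_\ell)(\cdot-\xi)\big],\\
R_3&=\iota\,\cR g_r[\dot\xi](\cdot-\xi),& R_4&=\tau(Du)-\tau(D\tilde u),\\
R_5&=\cR(F-\tilde F),& R_6&=\tilde u\otimes\tilde u-u\otimes u-w\otimes w .
\end{align*}
The vector $P'(t)$ collects the spatial means. Integrating \eqref{tildeeq} and \eqref{rey} and using \eqref{mom}, we may take
\[
P=\int(\tilde u+\tilde m)\,dx-\int(u+m_f)\,dx .
\]
Thus $P$ is Lipschitz, $P(a)=0$, and $P\to0$ uniformly as $r\to0$.

For fixed parameters, $\tilde R(t)$ stays in a compact subset of $L^2$. This is clear for $R_1$. The terms $R_2,R_3,R_5$ are images under $\cR$ of bounded sets in $L^{5/4}$. The terms $R_4,R_6$ are continuous in time with values in $L^2$, because $u,\tilde u\in C_t(W^{1,p}\cap L^4)$.

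Write $\|\cdot\|_*=\|\cdot\|_{\tilde f,[a,1]}$. The bound on $\tilde\rho$ in $L^2_{t,x}$ gives $\|\cdot\|_*\le\|\cdot\|_{L^\infty_tL^1_x}+C'\|\cdot\|_{L^2_{t,x}}$. Hence
\[
\|R_1\|_*\le C'\|J_\kappa A-A\|_{L^\infty_tL^2_x}+C_\kappa\lambda .
\]
The first term on the right tends to zero with $\kappa$, by compactness.

The function $\chi_r-2\pi\eta_\ell$ has zero mean. Its convolution with the kernel of $\cR$ is $O((r+|x|)^{-2})$ for $|x|\le2\ell$ and $O(\ell|x|^{-3})$ for $|x|>2\ell$. In both regions it is $O(\ell^{1/2}(r+|x|)^{-5/2})$. Therefore $|R_2|\le C\lambda\phi(\cdot-\xi)$, and
\[
\|R_2\|_*\le C\lambda(1+\cW)\le C\lambda .
\]

The other four terms tend to zero in $\|\cdot\|_*$ as $r\to0$. By Lemma \ref{hill}, $\|R_3\|_2\le Cr^{1/2}$. Since $\tau$ is $(p-1)$-H\"older and $2(p-1)\le1$, we have $\|R_4\|_2\le C\|\nabla(w+z)\|_1^{p-1}$. For $R_5$ we use \eqref{F}. Finally,
\[
|R_6|\le2|u||w|+|z|(2|u|+2|w|+|z|).
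\]
The part containing $z$ tends to zero by \eqref{outcome} and \eqref{drag}, and $\||u||w|\|_1\le\|u\|_6\|w\|_{6/5}\to0$ uniformly in time. Since $\int\tilde\rho|u|^{12/5}dx\le C'$, splitting at $|u|=L$ gives
\[
\iint\tilde\rho|u||w|\le L\iint\tilde\rho|w|+C'L^{-1/5}\Big(\iint\tilde\rho|w|^2\Big)^{1/2}.
\]
We use \eqref{drag}, letting first $r\to0$ and then $L\to\infty$.

We can therefore fix $\kappa$, and then $\lambda$, so that $\limsup_{r\to0}\|\tilde R\|_*\le\delta'/2$.

\step{Step 6: Energy}
Extend $(\tilde f,\tilde u)$ by $(f,u)$ to $[0,a]$. By \eqref{kin},
\begin{align*}
\tilde\Theta(t)-\Theta(t)={}&\tfrac12\big(\|\tilde u(t)\|_2^2-\|u(t)\|_2^2\big)+\mu\int_a^t\big(\|D\tilde u\|_p^p-\|Du\|_p^p\big)\\
&-\int_a^t\!\!\int\big[(\tilde F-F)\cdot u+\tilde F\cdot z\big]-\int_a^t\!\!\int\tilde F\cdot w .
\end{align*}
The first line is at most $C\sqrt\delta+o(1)$, by \eqref{w} and $p\le\frac65$. The third term is $o(1)$, by \eqref{F} and \eqref{outcome}. By the Cauchy--Schwarz inequality and \eqref{drag}, the last term is at most $C(\delta\tilde\Theta(t))^{1/2}$. Since $\Theta\le E_0+1$, it follows first that $\tilde\Theta\le C$, and then that $\tilde\Theta\le\Theta+C\sqrt\delta$ for small $r$.

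\step{Step 7: Conservation of momentum}
It remains to remove $P'$ from \eqref{tildeeq}. Let $\zeta(t)\in\R^3$ solve
\[
\zeta''+(1+M)\zeta'=-P,\qquad \zeta(a)=\zeta'(a)=0 .
\]
Then $\zeta''(a)=0$, and $\zeta\to0$ in $C^2$ as $r\to0$. Set
\[
\hat f(t,x,v)=\tilde f(t,x-\zeta,v-\zeta'),\qquad \hat u(t,x)=\tilde u(t,x-\zeta)+\zeta'+\zeta'' .
\]
If $(X,V)$ solves \eqref{char} for $\tilde u$, then $(X+\zeta,V+\zeta')$ solves it for $\hat u$. So $\hat f$ is driven by $\hat u$, and $\hat F=(\tilde F-\tilde\rho\zeta'')(\cdot-\zeta)$. Using $P'+\zeta''+\zeta'''=-M\zeta''$ in \eqref{tildeeq}, we find that \eqref{rey} holds with
\[
\hat R=\big[\tilde R+\tilde u\otimes\zeta''+\zeta''\otimes\tilde u+\cR(\tilde\rho\,\zeta'')\big](\cdot-\zeta).
\]
The added terms stay in a compact subset of $L^2$, with norm at most $C'|\zeta''|$. Hence $\|\hat R\|_{\hat f,[a,1]}\le\|\tilde R\|_*+o(1)$. Also $\hat\Theta=\tilde\Theta+o(1)$ uniformly. Finally, $u(\cdot-\zeta)\to u$ in $C([a,1];L^2\cap W^{1,p})$, because $u$ is continuous with values in that space. Together with \eqref{w} and \eqref{outcome}, this proves all the assertions for small $r$.
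\end{proof}

\subsection{Proof of Theorem \ref{thm}(b)}

Choose $\delta_k>0$ such that
\[
\delta_{k+1}\le\tfrac14\delta_k,\qquad (2+3C_*)\sqrt{\delta_k}\le\min\{\beta(t_{k+1}),t_{k+1}\}.
\]
Let $(f^0,u^0,R^0)$ be given by Proposition \ref{start}. We construct approximate solutions $(f^q,u^q,R^q)$ that coincide with it on $[0,t_q]$ and satisfy $\|R^q\|_{f^q,[t_q,1]}\le\delta_q$; the last condition is void for $q=0$. These properties imply $\|R^q\|_{f^q,[t_{q+1},1]}\le2\delta_q$. We obtain the next triple from Proposition \ref{iter}, with $a=t_{q+1}$, $\delta=2\delta_q$ and $\delta'=\delta_{q+1}$.

Only the steps with index at least $k$ affect $I_k$. For $t\in I_k$ we therefore have
\begin{equation}\label{final}
\Theta^q(t)\le E_0+\sum_{j\ge k}\big(\delta_j+C_*\sqrt{2\delta_j}\big)\le E_0+\min\{\beta(t),t\}.
\end{equation}
In particular $\Theta^q\le E_0+1$, so the induction continues.

The sequence $u^q-u^0$ converges in $C([0,1];L^2\cap W^{1,p})$. Let $u$ be the limit of $u^q$. Then $u^q\otimes u^q\to u\otimes u$ and $\tau(Du^q)\to\tau(Du)$ in $L^1_{t,x}$, while $R^q\to0$ in $L^\infty_tL^1_x$. Lemma \ref{comp} provides $f$ and the convergence of the drag force. Thus $(f,u)$ is a weak solution on $[0,1]$. It satisfies $\|f(t)\|_\infty\le e^{3t}\|f_0\|_\infty$, and \eqref{final} passes to the limit.

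By construction $u\in C((0,1];\cH)$. At $t=0$, \eqref{final} gives $\limsup_{t\to0}E(t)\le E_0$. Both $K$ and $\|u\|_2^2$ are lower semicontinuous in time, so $\|u(t)\|_2\to\|u_0\|_2$. Hence $u\in C([0,1];\cH)$.

The state at time $1$ is again an admissible initial datum. We carry out the construction on $[0,1]$ with $\beta/2$ in place of $\beta$, and on $[n,n+1]$, $n\ge1$, with the constant $2^{-n-1}\beta(1)$. Joining these solutions gives a global weak solution that satisfies \eqref{eib}. \qed

\end{document}
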